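\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,mathrsfs,booktabs,enumitem}
\usepackage[margin=1.12in]{geometry}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.2em}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OO}{\mathcal O}
\newcommand{\shf}[1]{\mathscr{#1}}
\newcommand{\JJ}{\mathscr J}
\newcommand{\II}{\mathscr I}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\NP}{\mathrm N}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\wed}[1]{{\textstyle\bigwedge^{#1}}}
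\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}\ }

\title[A Reider-type theorem for syzygies of nonruled surfaces]
{A Reider-type theorem for syzygies\\ of nonruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth complex projective surface with $\kappa(X)\geq0$, let $A$ be a nef divisor on $X$, and let $p\geq0$. We prove that if $A^2\geq c(p+1)^3(K_X\cdot A+1)$, then $K_X+A$ satisfies Property $\NP_p$ unless $X$ contains a curve $D$ with $A\cdot D-p-2\leq D^2\leq0$. The constant $c$ is absolute if $\kappa(X)\neq1$, and otherwise depends only on the minimal model. An example of Caucci and Park shows that the lower bound for $A^2$ must grow linearly with $K_X\cdot A$. We also give criteria valid on ruled surfaces. The main step confines the weight-two syzygies of $X$ to a curve, in general reducible and nonreduced, on which Green's theorem can be proved with the optimal bound.
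\end{abstract}
\maketitle

\begingroup\small\tableofcontents\endgroup

\section{Introduction}

\subsection{Main results}
Let $A$ be a nef divisor on a smooth projective surface $X$. By the theorems of Reider \cite{Reider} and Beltrametti--Sommese \cite{BS}, if $A^2$ is large compared with $p$ and $K_X+A$ is not $(p+1)$-very ample, then there is a nonzero effective divisor $D$ such that
\begin{equation}\label{eq:obstruction}
 A\cdot D-p-2\ \leq\ D^2\ \leq\ 0 .
\end{equation}
The counterpart of $(p+1)$-very ampleness for syzygies is Property $\NP_p$. A very ample line bundle has this property if it embeds $X$ as a projectively normal variety, the homogeneous ideal is generated by quadrics (for $p\geq1$), and the next $p-1$ syzygy modules are generated by linear relations. Song \cite{Song} asks the following.

\begin{question}\label{question}
Does Reider's theorem extend to Property $\NP_p$? That is, when $A^2$ is large, is the failure of $\NP_p$ for $K_X+A$ always caused by a curve of small degree?
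\end{question}

Positive answers are known for particular classes of surfaces: anticanonical rational surfaces \cite{GP}, abelian surfaces \cite{KL,Ito}, K3 surfaces \cite{AKL}, and cyclic covers of anticanonical rational surfaces with $A$ pulled back from the base \cite{Song}. The theorems of Ein--Lazarsfeld \cite{EL} and Bangere--Lacini \cite{BL} apply to every surface, but they require $A$ to contain $p+3$ copies of an ample and basepoint-free divisor. In the opposite direction, Caucci and Park \cite{CP} have recently disproved Mukai's conjecture by constructing an ample divisor $H$ on an elliptic surface for which $K_X+5H$ is not normally generated.

We show that the answer to Question~\ref{question} is positive on every nonruled surface, with exactly the obstruction \eqref{eq:obstruction}, provided that $A^2$ is measured against $K_X\cdot A$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth projective surface with $\kappa(X)\geq0$. There is a constant $c>0$ with the following property. Let $p\geq0$, and let $A$ be a nef divisor on $X$ such that
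\begin{equation}\label{eq:main-hypothesis}
 A^2\geq c\,(p+1)^3\,(K_X\cdot A+1).
\end{equation}
Then either $K_X+A$ satisfies Property $\NP_p$, or there is a nonzero effective divisor $D$ satisfying \eqref{eq:obstruction}. In particular, $K_X+A$ satisfies $\NP_p$ if $A\cdot C\geq p+3$ for every curve $C$.

If $\kappa(X)\neq1$, the constant $c$ does not depend on $X$; one can take $c=1680$ for all surfaces of general type. If $\kappa(X)=1$, it depends only on the minimal model of $X$.
\end{theorem}

The surface need not be minimal, and $A$ need not be ample or divisible. No inequality between $A\cdot C$ and $K_X\cdot C$ is imposed on individual curves. On K3 and abelian surfaces, an elliptic curve of degree at most $p+2$ does prevent $\NP_p$ \cite{AKL,KL}, so the obstruction \eqref{eq:obstruction} cannot be narrowed.

Nor can the term $K_X\cdot A$ be removed from \eqref{eq:main-hypothesis}. Let $X=C\times E$ be the surface of Caucci and Park, where $C$ has genus two and $E$ is elliptic, and let $F=C\times\{0\}$. By \cite[Section~3.1]{CP}, there are nef divisors $A_u$, $u\geq1$, with $A_u^2=0$, $A_u\cdot F=1$ and $K_X\cdot A_u=44u^2$, such that $5A_u+bF$ is ample and $K_X+5A_u+bF$ fails $\NP_0$ whenever $0<2b<5u^2$. If $5$ divides $u$, then $A=5A_u+u^2F$ is five times an ample divisor, so no $D$ satisfies \eqref{eq:obstruction} for $p\leq2$. Yet $A^2=10u^2$ and $K_X\cdot A=222u^2$. Thus the linear dependence on $K_X\cdot A$ is optimal, even on a fixed surface.

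Our second result includes ruled surfaces and is linear in $p$. We call a $\QQ$-divisor $H$ a \emph{unit polarization} if $H^2\geq1$ and $H\cdot C\geq1$ for every curve $C$. Every ample integral divisor is one.

\begin{theorem}\label{thm:all}
Let $X$ be any smooth projective surface, let $H$ be a unit polarization, and let $A$ be a nef and big divisor with
\[
 A^2\geq80\,(p+1)\,A\cdot(8K_X+49H).
\]
Then either $K_X+A$ satisfies $\NP_p$, or some nonzero effective divisor satisfies \eqref{eq:obstruction}.
\end{theorem}

\begin{corollary}\label{cor:all}
Let $X$ be any smooth projective surface, and let $p\geq0$.
\begin{enumerate}
\item Let $A$ be a divisor with $A\cdot C\geq8000(p+1)$ for every curve $C$. If $A^2\geq8000^2(p+1)^2$ and $A^2\geq1280(p+1)K_X\cdot A$, then $K_X+A$ satisfies $\NP_p$.
\item If $H$ is an ample divisor, then $K_X+mH$ satisfies $\NP_p$ for all $m\geq80(p+1)(49+8K_X\cdot H/H^2)$.
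\end{enumerate}
\end{corollary}

We have not tried to optimize the constants, and for K3 and abelian surfaces the bounds of \cite{AKL,KL,Ito} are much better. Our results say nothing when $A^2$ is small compared with $K_X\cdot A$. In particular, they do not contain the theorem of \cite{Song}, which allows arbitrarily large branch divisors, and they do not decide whether the bound in Corollary~\ref{cor:all}(ii) can be made independent of $K_X\cdot H/H^2$.

\subsection{Notation and outline of the proof}
Put $n=p+1$ and $L=K_X+A$. For a curve $D\subset X$, put
\[
 \delta(D)=A\cdot D-D^2=\deg L|_D-\deg\omega_D .
\]
We say that we are in the \emph{adjoint setup} if $A$ is nef, $A^2\geq36n^2$, and
\begin{equation}\label{eq:no-obstruction}
 \delta(D)\geq p+3\qquad\text{for every curve $D$ with $D^2\leq0$}.
\end{equation}
Condition \eqref{eq:no-obstruction} means that no curve satisfies \eqref{eq:obstruction}. In the adjoint setup, $L$ is very ample by Reider's theorem. Let $V=H^0(X,L)$, and let $M$ be the kernel of the evaluation map $V\otimes\OO_X\to L$. By the usual description of Koszul cohomology \cite[Section~1]{EL}, $L$ satisfies $\NP_p$ as soon as
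\begin{equation}\label{eq:target}
 H^1\bigl(X,\wed jM\otimes L^s\bigr)=0\qquad(1\leq j\leq n,\ s\geq1).
\end{equation}

One can try to deduce \eqref{eq:target} from a vanishing theorem on $X^{j+1}$, using a multiplier ideal supported on the diagonals. This is the method of Lazarsfeld--Pareschi--Popa \cite{LPP}; see also \cite{KL,BL}. It does not apply directly here, because $A$ may have degree only $p+3$ on curves of arbitrarily large genus or multiplicity.

We therefore subtract from $L$ a curve $Z$, obtained from a Zariski decomposition, on which these difficulties are concentrated. We do not show that $H^1(\wed jM\otimes L^s(-Z))$ vanishes. We show that its image in $H^1(\wed jM\otimes L^s)$ is zero (Theorem~\ref{thm:reduction}). This reduces \eqref{eq:target} to a vanishing on $Z$, where we prove the analogue of Green's theorem \cite{Green84} for line bundles of degree at least $2g+1+p$ (Proposition~\ref{prop:green}). The constants lost in the first step affect only the size of $Z$, and so the condition on curves stays optimal. The idea of subtracting a curve and adding it back appears in \cite{Song}, for a single smooth rational curve.

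The reduction needs a divisor $B$, small compared with $A$, for which a power of the ideal of the diagonal is generated by the corresponding multiple of $B\boxtimes B$, up to a controlled error along exceptional curves. On a nonruled surface we find such a $B$ unless there is a genus-one fibration whose fibers have small degree. In that case we use relative kernel bundles and a Wronskian. The cases are as follows.

\begin{center}
\small
\begin{tabular}{@{}p{0.5\textwidth}p{0.38\textwidth}@{}}
\toprule
Case & Result used\\
\midrule
$\kappa(X)=2$ & Theorem~\ref{thm:general-type}\\
$\kappa(X)\leq1$, a genus-one fibration of small degree & Theorem~\ref{thm:elliptic}\\
$\kappa(X)\leq1$, no such fibration & Proposition~\ref{prop:nonminimal}, Lemmas~\ref{lem:unit-fibration} and~\ref{lem:unit-trivial}\\
\bottomrule
\end{tabular}
\end{center}

Section~\ref{sec:curves} treats nonreduced curves, and Section~\ref{sec:reduction} contains the reduction to a curve. In Section~\ref{sec:diagonal} we study the positivity of the diagonal and prove Theorem~\ref{thm:all}. Sections~\ref{sec:general} and~\ref{sec:elliptic} treat surfaces of general type and genus-one fibrations. Theorem~\ref{thm:main} is proved in Section~\ref{sec:completion}.

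\medskip\noindent\textbf{Conventions.}
The ground field is $\mathbb C$. A curve on a surface is a nonzero effective divisor. We write $G\boxtimes G=\pr_1^*G+\pr_2^*G$, and $\II_\Delta$ for the ideal of the diagonal. The multiplier ideal of an ideal $\mathfrak a$ with exponent $t$ and an effective $\QQ$-divisor $\Xi$ is $\JJ(\mathfrak a^t\cdot\Xi)$. We use the following facts from \cite{PAG}.
\begin{enumerate}[label=(\alph*)]
\item (Nadel vanishing.) On a smooth projective variety $W$, suppose that $\mathfrak a\otimes\OO_W(G)$ is globally generated and that $P-tG-\Xi$ is nef and big, where $P$ is integral. Then $\OO_W(K_W+P)\otimes\JJ(\mathfrak a^t\cdot\Xi)$ has no higher cohomology. The same holds for higher direct images under the relative hypothesis. On a surface, $\JJ(\Xi)$ has finite colength in $\OO(-\floor\Xi)$, so $H^1(K_W+P-\floor\Xi)=0$ if $P-\Xi$ is nef and big.
\item A big $\QQ$-divisor $G$ on a surface has a Zariski decomposition $G=P+N$. Here $N$ is the smallest effective $\QQ$-divisor for which $G-N$ is nef, $P$ has degree zero on the components of $N$, and $\vol(G)=P^2$.
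\item The function $\sqrt{\vol}$ is concave on the big cone and does not decrease when a pseudoeffective class is added. If $G^2>0$ and $G$ has positive degree on a nef class, then $\vol(G)\geq G^2$.
\end{enumerate}
Facts on the classification of surfaces can be found in \cite{BHPV}.

\section{Syzygies of nonreduced curves on a surface}\label{sec:curves}

We work in the adjoint setup. Call a curve $Z$ \emph{admissible} if $\delta(D)\geq p+3$ for all $0<D\leq Z$, that is, if $\deg L|_D\geq2p_a(D)+1+p$ on every subcurve. Versions of Green's theorem for reduced reducible curves are in \cite{FT,Ran}. We need arbitrary multiplicities. Note that
\begin{equation}\label{eq:delta-sum}
 \delta(D+D')=\delta(D)+\delta(D')-2D\cdot D'.
\end{equation}

The first lemma is a form of Ramanujam's lemma, or of the automatic adjunction of \cite{CFHR}. The second is close to Konno's bound for $h^0(\OO_D)$ in \cite{Konno}.

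\begin{lemma}\label{lem:support}
Let $D$ be a curve, let $G$ be a divisor on $X$, and let $0\neq U\subseteq H^0(D,G)$ be a subspace. There is a subcurve $0<Y\leq D$ such that $U\subseteq H^0(Y,G+Y-D)$ and a general element of $U$ generates $\OO_Y(G+Y-D)$ at the generic points of $Y$. Consequently $d=(G+Y-D)\cdot Y$ is nonnegative, and $\dim U\leq h^0(\OO_Y)+d$.
\end{lemma}

\begin{proof}
The sheaf $\OO_Y(G+Y-D)$ is the kernel of $\OO_D(G)\to\OO_{D-Y}(G)$. Choose $Y$ minimal such that its sections contain $U$. If $U$ vanished on an irreducible component $C$ of $Y$, we could replace $Y$ by $Y-C$. So a general element of $U$ gives an injection $\OO_Y\to\OO_Y(G+Y-D)$, whose cokernel has length $d$.
\end{proof}

\begin{lemma}\label{lem:functions}
If $D$ is admissible, then $2h^0(\OO_D)\leq\delta(D)-p-1$.
\end{lemma}

\begin{proof}
We use induction on $D$. The assertion is clear if $h^0(\OO_D)=1$. Otherwise, let $U\neq0$ be the hyperplane of functions vanishing on a fixed irreducible component of $D$, and apply Lemma~\ref{lem:support} with $G=0$. The resulting subcurve $Y$ is not $D$. Put $Y'=D-Y$. By induction and \eqref{eq:delta-sum},
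\[
 2h^0(\OO_D)\leq2+\bigl(\delta(Y)-p-1\bigr)-2Y\cdot Y'
 =\delta(D)-p-1+\bigl(2-\delta(Y')\bigr),
\]
and $\delta(Y')\geq3$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $Z$ be admissible, and let $0<D\leq Z$. Then $H^1(D,L)=0$, and the restriction map $H^0(Z,L)\to H^0(D,L)$ has rank at least $h^1(\OO_D)+p+2$.
\end{lemma}

\begin{proof}
The group $H^1(D,L)$ is dual to $H^0(D,D-A)$. If it were nonzero, Lemma~\ref{lem:support} would give a subcurve $Y$ with $-\delta(Y)\geq0$. So it vanishes, and Riemann--Roch gives
\[
 h^0(D,L)=\delta(D)-h^0(\OO_D)+h^1(\OO_D).
\]
The cokernel of the restriction map has dimension
\[
 e=h^1(Z-D,L-D)=h^0(Z-D,Z-A),
\]
with $e=0$ if $D=Z$. We have to show that $\delta(D)-h^0(\OO_D)-e\geq p+2$.

If $e=0$, Lemma~\ref{lem:functions} bounds the left side below by $(\delta(D)+p+1)/2\geq p+2$. If $e>0$, Lemma~\ref{lem:support} gives $0<Y\leq Z-D$ with $e\leq h^0(\OO_Y)+D\cdot Y-\delta(Y)$. By Lemma~\ref{lem:functions} for $Y$ and \eqref{eq:delta-sum},
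\[
 2e\leq2D\cdot Y-\delta(Y)-p-1=\delta(D)-\delta(D+Y)-p-1.
\]
Adding the inequality of Lemma~\ref{lem:functions} for $D$, we find
\[
 2\bigl(\delta(D)-h^0(\OO_D)-e\bigr)\geq\delta(D+Y)+2(p+1)\geq2(p+2).\qedhere
\]
\end{proof}

We shall use Green's linear syzygy theorem \cite{Green99}, in the form of \cite[Theorem~7.1]{Eisenbud}. Let $N=\bigoplus_{q\geq0}N_q$ be a finitely generated graded module over $\Sym W$ with $N_0\neq0$. Let $\mathcal R\subseteq W\otimes N_0$ be the affine cone of tensors $w\otimes\eta$ with $w\eta=0$. Then the Koszul map $\wed tW\otimes N_0\to\wed{t-1}W\otimes N_1$ is injective for all $t>\max\{\dim N_0-1,\dim\mathcal R\}$.

\begin{proposition}\label{prop:green}
Let $Z$ be admissible, put $W=H^0(Z,L)$, and let $M_Z$ be the kernel of $W\otimes\OO_Z\to L|_Z$. Then
\[
 H^1\bigl(Z,\wed jM_Z\otimes L^s\bigr)=0\qquad(0\leq j\leq n,\ s\geq1).
\]
\end{proposition}

\begin{proof}
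Since $L$ is globally generated and $H^1$ is right exact on a curve, we may take $s=1$. Put $w=\dim W$ and $t=w-1-j\geq w-p-2$. As $\det M_Z=L^{-1}|_Z$, the group in question is dual to
\[
 H^0\bigl(Z,\wed tM_Z\otimes\omega_Z\bigr)=
 \ker\Bigl(\wed tW\otimes H^0(\omega_Z)\to\wed{t-1}W\otimes H^0(\omega_Z\otimes L)\Bigr).
\]
We may assume that $H^0(\omega_Z)\neq0$, and we apply the linear syzygy theorem to $\bigoplus_{q\geq0}H^0(\omega_Z\otimes L^q)$. Lemma~\ref{lem:rank} with $D=Z$ gives $h^0(\omega_Z)-1\leq w-p-3$.

Suppose that $v\eta=0$, with $v\in W$ and $0\neq\eta\in H^0(\omega_Z)$. By Lemma~\ref{lem:support}, $\eta$ is a generically generating section of $\omega_D$ for some $0<D\leq Z$. Then $v$ lies in the kernel $W_D$ of restriction to $D$. Thus $\mathcal R$ is contained in the finite union of the cones of decomposable tensors in $W_D\otimes H^0(\omega_D)$. By Lemma~\ref{lem:rank}, each nonzero cone has dimension $\dim W_D+h^1(\OO_D)-1\leq w-p-3$. Both bounds are less than $t$, so the kernel is zero.
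\end{proof}

\begin{corollary}\label{cor:small}
In the adjoint setup, let $Z$ be an effective divisor with $\vol(A-Z)\geq A^2/4$. Then $H^1(Z,\wed jM\otimes L^s)=0$ for $0\leq j\leq n$ and $s\geq1$.
\end{corollary}

\begin{proof}
Let $A-Z=P+N$ be the Zariski decomposition. It suffices to prove the vanishing on the larger divisor $Z'=Z+\floor N$. Nadel vanishing gives $H^1(X,L-Z')=0$. So $V\to H^0(Z',L)$ is surjective, and $M|_{Z'}$ is the direct sum of $M_{Z'}$ and a trivial bundle. By Proposition~\ref{prop:green}, it remains to check that $Z'$ is admissible.

The Hodge index theorem gives $A\cdot P\geq A^2/2$, hence $A\cdot Z'\leq A^2/2$. Let $0<D\leq Z'$. If $D^2\leq0$, use \eqref{eq:no-obstruction}. If $D^2>0$, then $A\cdot D\geq\sqrt{A^2}\geq6n$ and $D^2\leq(A\cdot D)^2/A^2\leq A\cdot D/2$. Therefore $\delta(D)\geq3n\geq p+3$.
\end{proof}

\section{Reduction to a curve}\label{sec:reduction}

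\begin{definition}\label{def:control}
Let $B$ be a nef $\QQ$-divisor and $Z_0$ an effective integral divisor on $X$. The pair $(B,Z_0)$ \emph{controls the diagonal} if the following hold.
\begin{enumerate}
\item There are an integer $k>0$, with $kB$ integral, and an ideal $\mathfrak a$ on $X\times X$ such that $\mathfrak a\otimes\OO(kB\boxtimes kB)$ is globally generated and
\[
 \II_\Delta^k\cdot\pr_1^*\OO_X(-kZ_0)\subseteq\mathfrak a\subseteq\II_\Delta^k .
\]
\item $(B+Z_0)\cdot C\geq-C^2$ for every irreducible curve $C$ not contained in $Z_0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:reduction}
In the adjoint setup, suppose that $(B,Z_0)$ controls the diagonal and that
\begin{equation}\label{eq:volume}
 \vol\bigl(A-30n(B+nZ_0)\bigr)\geq A^2/4 .
\end{equation}
Then $L$ satisfies $\NP_p$.
\end{theorem}

We keep these hypotheses for the rest of the section. The divisor $A-2B$ is big. Let $N$ be the negative part of its Zariski decomposition, and put
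\[
 \shf L=L\otimes\JJ(N),\qquad V'=H^0(X,\shf L)\subseteq V,\qquad
 M'=\ker(V'\otimes\OO_X\to L)\subseteq M .
\]
The sheaf $M'$ is reflexive, hence locally free. It is a subbundle of $V'\otimes\OO_X$ outside a finite set.

\begin{lemma}\label{lem:base-ideal}
The image of $V'\otimes\OO_X\to L$ contains $L(-\ceil N-2Z_0)$.
\end{lemma}

\begin{proof}
On $X\times X$, consider
\[
 \shf N=\JJ(\mathfrak a^{2/k}\cdot\pr_2^*N),\qquad
 \shf N'=\JJ(\II_\Delta^2\cdot\pr_2^*N)=\II_\Delta\cdot\pr_2^*\JJ(N).
\]
The last equality is the product formula for multiplier ideals, in local coordinates $(x-y,y)$. By Definition~\ref{def:control}(i), $\shf N'\cdot\pr_1^*\OO_X(-2Z_0)\subseteq\shf N\subseteq\shf N'$. Since $A-2B-N$ is nef and big, $R^1\pr_{1*}(\shf N\otimes\pr_2^*L)=0$. Hence a local equation of $2Z_0$ annihilates $R^1\pr_{1*}(\shf N'\otimes\pr_2^*L)$. The exact sequence
\[
 0\longrightarrow\shf N'\otimes\pr_2^*L\longrightarrow\pr_2^*\shf L\longrightarrow\Delta_*\shf L\longrightarrow0
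\]
embeds the cokernel of $V'\otimes\OO_X\to\shf L$ in this sheaf. So the image contains $\shf L(-2Z_0)$, and $\JJ(N)\supseteq\OO_X(-\ceil N)$.
\end{proof}

\begin{lemma}\label{lem:zero-map}
Let $i\geq0$ and $s\geq1$, and let $\Xi$ be an effective $\QQ$-divisor such that $A-2iB-\Xi$ is nef and big. Then the natural map
\[
 H^1\bigl(X,\wed iM'\otimes L^s(-\floor\Xi-2iZ_0)\bigr)\longrightarrow
 H^1\bigl(X,\wed iM'\otimes L^s(-\floor\Xi)\bigr)
\]
is zero.
\end{lemma}

\begin{proof}
It suffices to prove this with $M'^{\otimes i}$ in place of its direct summand $\wed iM'$. Put $\shf G=M'^{\otimes i}\otimes L^s(-\floor\Xi)$. Number the factors of $X^{i+1}$ from $0$ to $i$, and let $\mathfrak a_l$ and $\II_l$ be the pullbacks of $\mathfrak a$ and $\II_\Delta$ under $(\pr_0,\pr_l)$. Put
\[
 \Xi'=\pr_0^*\Xi+\sum_{l=1}^i\pr_l^*N,\qquad
 \shf N=\JJ\Bigl(\prod_l\mathfrak a_l^{2/k}\cdot\Xi'\Bigr),\qquad
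 \shf N'=\JJ\Bigl(\prod_l\II_l^2\cdot\Xi'\Bigr).
\]
Then
\begin{equation}\label{eq:sandwich}
 \shf N'\cdot\pr_0^*\OO_X(-2iZ_0)\subseteq\shf N\subseteq\shf N'.
\end{equation}

\step1{vanishing}
The divisors $A+(s-1)L-2iB-\Xi$ and $A-2B-N$ are nef and big. By Nadel vanishing, $(L^s\boxtimes L^{\boxtimes i})\otimes\shf N$ has no $H^1$. By the Leray spectral sequence, neither has its direct image $\shf S\subseteq V^{\otimes i}\otimes L^s$ under $\pr_0$.

\step2{computation of $\shf N'$}
Let $X^\circ\subseteq X$ be the complement of the singular points of the support of $N+\Xi$. We claim that, over $\pr_0^{-1}(X^\circ)$,
\begin{equation}\label{eq:product-ideal}
 \shf N'=\pr_0^*\OO_X(-\floor\Xi)\cdot\prod_{l=1}^i\II_l\cdot\pr_l^*\JJ(N).
\end{equation}
At a point $(x_0,\dots,x_i)$, the factors with $x_l\neq x_0$ split off by the product formula. So assume that all $x_l$ equal $x_0$. In suitable coordinates $(t,u)$ near $x_0$, we have $N=\nu\{t=0\}$ and $\Xi=\xi\{t=0\}$. After removing integral parts, $0\leq\nu,\xi<1$, and we must show that $\shf N'=\prod_l\II_l$.

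The inclusion $\subseteq$ holds because $\JJ(\prod_l\II_l^2)=\prod_l\II_l$. The opposite inclusion amounts to the local integrability of
\[
 |t_0|^{-2\xi}\prod_{l=1}^i\frac{|t_l|^{-2\nu}}{|t_l-t_0|^2+|u_l-u_0|^2}.
\]
The integral of the $l$-th factor in $u_l$ is at most a constant times $|t_l|^{-2\nu}(1+\bigl|\log|t_l-t_0|\bigr|)$. The integral of this in $t_l$ is bounded independently of $t_0$, by H\"older's inequality. Since $\xi<1$, the claim follows.

\step3{conclusion}
Over $X^\circ$, the sheaf $\shf L$ is invertible and $\prod_l\II_l=\bigcap_l\II_l$. So by \eqref{eq:product-ideal}, the direct image of $(L^s\boxtimes L^{\boxtimes i})\otimes\shf N'$ consists there of the sections of $V'^{\otimes i}\otimes L^s(-\floor\Xi)$ killed by evaluation in each of the $i$ factors. It therefore equals $\shf G$ outside a finite set. By \eqref{eq:sandwich}, we have $\shf G(-2iZ_0)\subseteq\shf S\subseteq\shf G$ outside a finite set. The second inclusion holds everywhere, because $\shf G$ is locally free. The sheaf $\shf S+\shf G(-2iZ_0)$ contains $\shf S$ with finite colength, so it has no $H^1$. The map in the statement factors through this group.
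\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Put $m=5n$, and fix $1\leq j\leq n$ and $s\geq1$.

\step1{the curve to be subtracted}
Let $A-4mB=P_1+N_1$ be the Zariski decomposition. Then $A-2B-\frac1{2m}N_1$ is a convex combination of $A$ and $P_1$. So it is nef, and $2mN\leq N_1$. Hence $\vol(A-2mN)\geq P_1^2\geq A^2/4$, by \eqref{eq:volume}. The divisor $A-m(N+3B+3nZ_0)$ is the average of $A-2mN$ and the divisor in \eqref{eq:volume}. By concavity, its Zariski decomposition $P+N'$ satisfies $P^2\geq A^2/4$. Put
\[
 \Theta=N+3nZ_0+\tfrac1mN',\qquad\text{so that}\quad A-m\Theta=P+3mB .
\]
For $0\leq\rho\leq m$, the divisor
\begin{equation}\label{eq:nef-path}
 A-\rho\Theta-3\rho B=\bigl(1-\tfrac\rho m\bigr)A+\tfrac\rho mP
\end{equation}
is nef and big.

We claim that
\begin{equation}\label{eq:theta}
 \Theta\geq\ceil N+2nZ_0 .
\end{equation}
This is clear along the components of $Z_0$. Let $C$ be a component of $N$ not contained in $Z_0$. Then $(A-2B-N)\cdot C=0$, so \eqref{eq:nef-path} with $\rho=1$ gives
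\[
 \tfrac1mN'\cdot C\leq-(B+3nZ_0)\cdot C\leq C^2<0,
\]
by Definition~\ref{def:control}(ii). Thus $C$ has coefficient at least one in $\frac1mN'$, which proves \eqref{eq:theta}.

For integers $0\leq\rho\leq m$, put $L_\rho=L^s(-\floor{\rho\Theta})$. By \eqref{eq:theta},
\begin{equation}\label{eq:descending}
 L_{\rho+1}\subseteq L_\rho(-\ceil N-2nZ_0).
\end{equation}

\step2{filtering}
Put $U=V/V'$ and $\shf Q=M/M'\subseteq U\otimes\OO_X$. Let $\shf Q_r$ be the image of $\wed rM$ in $\wed rU\otimes\OO_X$. For $v'\in V'$ and $v_1,\dots,v_r\in V$, the Koszul differential of $v'\wedge v_1\wedge\dots\wedge v_r$ is a section of $\wed rM\otimes L$. Its image in $\wed rU\otimes L$ is $(\bar v_1\wedge\dots\wedge\bar v_r)\otimes v'$. So Lemma~\ref{lem:base-ideal} gives
\begin{equation}\label{eq:Qr}
 \wed rU\otimes\OO_X(-\ceil N-2Z_0)\subseteq\shf Q_r\subseteq\wed rU\otimes\OO_X .
\end{equation}

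Filter $\wed jM$ by the images $\shf F_i$ of $\wed iM'\otimes\wed{j-i}M$, $0\leq i\leq j$, and put $\shf F_{j+1}=0$. The sheaf $\shf Q$ is locally free outside a finite set. Hence both $\shf F_i/\shf F_{i+1}$ and $\wed iM'\otimes\shf Q_{j-i}$ are quotients of $\wed iM'\otimes\wed{j-i}\shf Q$ by subsheaves of finite length. After twisting by $L_\rho$, they have the same $H^1$, compatibly with the inclusions $L_{\rho+1}\subseteq L_\rho$.

\step3{the transition maps vanish}
Let $n\leq\rho\leq m-2$, and put $r=j-i$. By \eqref{eq:descending} and \eqref{eq:Qr},
\[
 \shf Q_r\otimes L_{\rho+2}\ \subseteq\ \wed rU\otimes L_{\rho+1}(-2iZ_0)\ \subseteq\
 \wed rU\otimes L_{\rho+1}\ \subseteq\ \shf Q_r\otimes L_\rho .
\]
Tensor this chain with $\wed iM'$. By \eqref{eq:nef-path}, Lemma~\ref{lem:zero-map} applies to $\Xi=(\rho+1)\Theta$, so the middle inclusion induces zero on $H^1$. Therefore
\[
 H^1(\shf F_i/\shf F_{i+1}\otimes L_{\rho+2})\longrightarrow H^1(\shf F_i/\shf F_{i+1}\otimes L_\rho)
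\]
is zero. In other words, a class in $H^1(\shf F_i\otimes L_{\rho+2})$ maps to a class in $H^1(\shf F_i\otimes L_\rho)$ that comes from $H^1(\shf F_{i+1}\otimes L_\rho)$. Since $m-2(j+1)\geq n$, we can apply this $j+1$ times, starting from $L_m$. It follows that
\[
 H^1\bigl(X,\wed jM\otimes L^s(-Z)\bigr)\longrightarrow H^1\bigl(X,\wed jM\otimes L^s\bigr),\qquad Z=\floor{m\Theta},
\]
is the zero map. So $H^1(X,\wed jM\otimes L^s)$ injects into $H^1(Z,\wed jM\otimes L^s)$. Since $\vol(A-Z)\geq P^2\geq A^2/4$, the last group vanishes by Corollary~\ref{cor:small}. This proves \eqref{eq:target}.
\end{proof}

\section{Positivity of the diagonal}\label{sec:diagonal}

A surface need not carry any integral ample divisor much smaller than $A$, so we must construct $B$ as a $\QQ$-divisor. Nef classes on Hilbert schemes similar to the one below were obtained from Bridgeland stability in \cite{BHL} and \cite[Theorem~7.2]{BFPS}. We give a direct argument, in the manner of the slope inequality of Cornalba--Harris \cite{CH}.

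\begin{lemma}\label{lem:nef}
Let $S$ be a smooth projective surface, and let $G$ be an ample $\QQ$-divisor such that $G\cdot C\geq\operatorname{mult}_xC$ for all irreducible curves $C$ and all points $x$. Let $\beta\colon\widetilde{S^2}\to S\times S$ be the blow-up of the diagonal, with exceptional divisor $E$. Then $\beta^*\bigl((K_S+6G)\boxtimes(K_S+6G)\bigr)-2E$ is nef.
\end{lemma}

\begin{proof}
Let $T\to\widetilde{S^2}$ be a morphism from a smooth projective curve, and put $e=E\cdot T$. It determines a subscheme $\Gamma\subset S\times T$, with ideal $\II$, such that $\pi\colon\Gamma\to T$ is flat of degree two and $\deg\pi_*\OO_\Gamma=-e$. For a divisor $D$ on $S$, we have $D\cdot\Gamma=\beta^*(D\boxtimes D)\cdot T$. The curve $\Gamma$ is a local complete intersection over $T$, and $\deg\omega_{\Gamma/T}=2e$. So the rank-two bundle $\II/\II^2$ has degree $d=K_S\cdot\Gamma-2e$.

Fix a rational number $\gamma>2$ and a fiber $\xi$ of $\pi$. If $\xi$ consists of two points, then $\gamma G-E_1-E_2$ is ample on their blow-up. If $\xi$ is supported at one point $x$, then $\II_\xi\supseteq\mathfrak m_x^2$, and $\gamma G-2E_x$ is ample on the blow-up of $x$. In both cases, Serre vanishing shows that $H^0(S,r\gamma G)\to H^0(\OO_S(r\gamma G)/\II_\xi^r)$ is surjective for large divisible $r$. Thus the vector bundle $\pi_*\bigl(\OO(r\gamma G)\otimes\OO/\II^r\bigr)$ on $T$ is generically generated by its sections, and its degree is nonnegative. Using $\II^i/\II^{i+1}=\Sym^i(\II/\II^2)$, we find that this degree is
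\[
 \sum_{i=0}^{r-1}(i+1)\Bigl(r\gamma\,G\cdot\Gamma+\frac{id}2-e\Bigr)
 =\frac{r^3}6\bigl(3\gamma\,G\cdot\Gamma+d\bigr)+O(r^2).
\]
Letting $r\to\infty$ and then $\gamma\to2$ gives $(K_S+6G)\cdot\Gamma-2e\geq0$.
\end{proof}

\begin{proposition}\label{prop:unit}
Let $H$ be a unit polarization on a smooth projective surface $S$, and put $B=8K_S+49H$. Then $B-25H$ is nef, $B\cdot C\geq K_S\cdot C+2$ for every curve $C$, and $\II_\Delta^k\otimes\OO(kB\boxtimes kB)$ is globally generated for some $k>0$.
\end{proposition}

\begin{proof}
The divisor $H$ is ample by the Nakai--Moishezon criterion, and $K_S+3H$ is nef by the cone theorem. So $B-25H$ is nef. Put $G=K_S+7H$, so that $B=K_S+7G$. Then $G^2\geq16$, and $d=G\cdot C\geq4$ for every irreducible curve $C$. This gives the second assertion. If $C$ has multiplicity $\mu$ at a point, adjunction and the Hodge index theorem give
\[
 \mu(\mu-1)\leq C^2+K_S\cdot C+2\leq d^2/16+d-5\leq d(d-1).
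\]
Hence $\mu\leq d$, and Lemma~\ref{lem:nef} applies. The class $K_S+6G$ is nef, and $\beta^*(G\boxtimes G)-\varepsilon E$ is ample for small $\varepsilon>0$. Therefore $\beta^*(B\boxtimes B)-E$ is ample. The direct image of a large divisible multiple of it is globally generated, which is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Assume that no curve satisfies \eqref{eq:obstruction}, and put $B=8K_X+49H$. Since $A\cdot B\geq A\cdot H\geq\sqrt{A^2}$, the hypothesis gives $A^2\geq(80n)^2$. So we are in the adjoint setup. Every irreducible curve satisfies $-C^2\leq K_X\cdot C+2$. Hence $(B,0)$ controls the diagonal, by Proposition~\ref{prop:unit}. Finally,
\[
 \vol(A-30nB)\geq A^2-60nA\cdot B\geq A^2/4,
\]
and Theorem~\ref{thm:reduction} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
For (i), apply Theorem~\ref{thm:all} with $H=A/(8000n)$. For (ii), apply it with $A=mH$, noting that $m\geq2000n$ because $K_X+3H$ is nef. In both cases $A\cdot D\geq p+3$ for every curve $D$.
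\end{proof}

The divisor $Z_0$ in Definition~\ref{def:control} accounts for birational morphisms.

\begin{lemma}\label{lem:blow-up}
Let $\varphi\colon X\to Y$ be a composition of blow-ups of closed points on possibly singular surfaces. Let $Z_0$ be the sum of the pullbacks to $X$ of their exceptional Cartier divisors. Then
\[
 \II_{\Delta_X}\cdot\pr_1^*\OO_X(-Z_0)\subseteq\II_{\Delta_Y}\cdot\OO_{X\times X}\subseteq\II_{\Delta_X},
\]
and the image of $\varphi^*\Omega_Y^2\to\omega_X$ lies in $\omega_X(-Z_0)$.
\end{lemma}

\begin{proof}
Consider one blow-up $Y'\to Y$, and embed $Y$ locally in affine space, with coordinates $x_a$ centered at the point. Near a point of the exceptional divisor $\{t=0\}$, write $x_a=t\xi_a$, where the $\xi_a$ are homogeneous coordinates. Use primes for the second factor. The diagonal of $Y'$ is defined by the functions $x_a-x_a'$ and $\xi_a\xi_b'-\xi_b\xi_a'$, and
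\[
 t(\xi_a\xi_b'-\xi_b\xi_a')=(x_a-x_a')\xi_b'-(x_b-x_b')\xi_a' .
\]
Moreover, $d(t\xi_a)\wedge d(t\xi_b)\in t\,\Omega^2_{Y'}$. Both assertions follow by induction on the number of blow-ups.
\end{proof}

\section{Nonminimal surfaces and surfaces of general type}\label{sec:general}

From now on $\kappa(X)\geq0$, and we work in the adjoint setup. Let $g\colon X\to S$ be the morphism to the minimal model. Write
\[
 K_X=g^*K_S+R,\qquad R=E_1+\dots+E_e,\qquad A=g^*\bar A-\sum a_iE_i,
\]
where the $E_i$ are the total transforms of the exceptional curves and $\bar A=g_*A$ is nef and big. Since $E_i^2=-1$, condition \eqref{eq:no-obstruction} gives $a_i=A\cdot E_i\geq p+2$. Thus
\begin{equation}\label{eq:blow-ups}
 ne\leq\sum a_i=A\cdot R,\qquad K_X\cdot A=K_S\cdot\bar A+A\cdot R .
\end{equation}

\begin{lemma}\label{lem:volume}
Let $P$ be a nef $\QQ$-divisor on $S$ with $60n\,\bar A\cdot P+960n^3A\cdot R\leq\frac34A^2$. Then $\vol\bigl(A-30n(g^*P+nR)\bigr)\geq A^2/4$.
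\end{lemma}

\begin{proof}
Put $\Psi=30n(g^*P+nR)$. By \eqref{eq:blow-ups}, $\Psi^2\geq-900n^4e\geq-900n^3A\cdot R$. Also $2A\cdot\Psi=60n\,\bar A\cdot P+60n^2A\cdot R$. Hence $(A-\Psi)^2\geq A^2/4$ and $(A-\Psi)\cdot A>0$.
\end{proof}

\begin{theorem}\label{thm:general-type}
In the adjoint setup, if $X$ is of general type and $A^2\geq1680n^3K_X\cdot A$, then $L$ satisfies $\NP_p$.
\end{theorem}

\begin{proof}
Let $\varphi\colon X\to Y$ be the morphism to the canonical model. The minimal resolution of a Du Val singularity is obtained by repeatedly blowing up singular points. So Lemma~\ref{lem:blow-up} applies to $\varphi$. It gives a divisor $Z_0\geq R$ whose support is the exceptional locus. Put $B=5\varphi^*K_Y=5g^*K_S$.

By Bombieri's theorem \cite{Bombieri}, $5K_Y$ is very ample. Hence Definition~\ref{def:control}(i) holds with $k=1$ and $\mathfrak a=\II_{\Delta_Y}\cdot\OO_{X\times X}$. If an irreducible curve $C$ is not contained in $Z_0$, then $g^*K_S\cdot C\geq1$, so
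\[
 -C^2\leq K_X\cdot C+2\leq(3g^*K_S+Z_0)\cdot C .
\]
Thus $(B,Z_0)$ controls the diagonal.

The Jacobian of three general sections of $5K_Y$ pulls back to a nonzero section of $K_X+3B=16g^*K_S+R$. It vanishes along $Z_0$, by Lemma~\ref{lem:blow-up}. Therefore $21n\,g^*K_S+nR-(B+nZ_0)$ is pseudoeffective. For $P=21nK_S$, we have
\[
 60n\,\bar A\cdot P+960n^3A\cdot R\leq1260n^3K_X\cdot A\leq\tfrac34A^2 .
\]
So Lemma~\ref{lem:volume} gives \eqref{eq:volume}, and Theorem~\ref{thm:reduction} applies.
\end{proof}

\begin{proposition}\label{prop:nonminimal}
In the adjoint setup, suppose that $A^2\geq4000n^3K_X\cdot A$ and that $S$ has a unit polarization $H$ with $\bar A\cdot H\leq A^2/(6000n)$. Then $L$ satisfies $\NP_p$.
\end{proposition}

\begin{proof}
Put $P=8K_S+49H$. By Proposition~\ref{prop:unit} and Lemma~\ref{lem:blow-up}, the pair $(g^*P,R)$ satisfies Definition~\ref{def:control}(i). It satisfies (ii) because $-C^2\leq K_X\cdot C+2\leq(g^*P+R)\cdot C$ for every irreducible curve $C$ not contracted by $g$. Moreover,
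\[
 60n\,\bar A\cdot P+960n^3A\cdot R\leq2940n\,\bar A\cdot H+960n^3K_X\cdot A\leq\tfrac34A^2 .
\]
Apply Lemma~\ref{lem:volume} and Theorem~\ref{thm:reduction}.
\end{proof}

\section{Genus-one fibrations of small degree}\label{sec:elliptic}

When curves of small degree cover $X$, they cannot all be subtracted. We push forward to the base of the fibration instead, using relative kernel bundles as in \cite{Butler,Song}. We write $\mu^-$ for the minimal slope of a vector bundle on a curve. Two known results are needed.
\begin{enumerate}[label=(\alph*)]
\item (Butler \cite[Section~1]{Butler}.) Let $\shf E$ be a vector bundle on a curve of genus $h$ with $\mu^-(\shf E)>2h$. Then $\shf E$ is globally generated, and the kernel $M_{\shf E}$ of its evaluation map has $\mu^-(M_{\shf E})\geq-2$.
\item (Koll\'ar \cite[Theorem~10.19]{Kollar}, applied on a log resolution.) Let $\psi\colon W\to X$ be a surjective morphism of smooth projective varieties. Let $P$ be a divisor and $D$ an effective $\QQ$-divisor on $W$ such that $P-D$ is numerically the pullback of a nef and big $\QQ$-divisor. Then $\psi_*\bigl(\OO_W(K_W+P)\otimes\JJ(D)\bigr)$ has no $H^1$.
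\end{enumerate}

\begin{theorem}\label{thm:elliptic}
In the adjoint setup with $\kappa(X)\geq0$, let $f\colon X\to T$ be a genus-one fibration with fiber $F$, and put $a=A\cdot F$. If $A^2\geq4a^3(K_X\cdot A+2)$, then $L$ satisfies $\NP_p$.
\end{theorem}

\begin{proof}
Let $h$ be the genus of $T$, and put
\[
 \ell=K_X\cdot A+2,\qquad t=\frac{A^2}{2a}-\frac{a\ell}2,\qquad \tau=t-\frac{a^2\ell}2 .
\]
By \eqref{eq:no-obstruction}, $a\geq n+2\geq3$. The hypothesis then gives
\begin{equation}\label{eq:tau}
 \tau\geq\tfrac32a^2\ell-\tfrac12a\ell\geq\ell+4a .
\end{equation}
By the canonical bundle formula, $K_X\equiv\kappa_0F+R$ with $\kappa_0\geq\max\{0,2h-2\}$. Each $E_i$ is a subcurve of a fiber, and $\kappa_0+e\leq K_X\cdot A$. Hence $2h\leq\ell$, and both $\ell F-K_X$ and $\ell F-K_{X/T}$ are numerically equivalent to effective vertical $\QQ$-divisors.

\step1{$A-tF$ is nef}
Let $C$ be an irreducible curve with $d=C\cdot F>0$. Adjunction and the Hurwitz formula give $C^2\geq-K_{X/T}\cdot C\geq-\ell d$. The class $A/a-C/d$ is orthogonal to $F$, so its square is at most zero. Expanding the square gives $A\cdot C\geq td$.

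\step2{the fibers}
Every subcurve of a fiber has nonpositive square. So all fibers are admissible, and $L$ has no $H^1$ on them. Thus $\shf E=f_*L$ has rank $a$ and commutes with base change. Let $M_f$ be the kernel of $f^*\shf E\to L$. By Proposition~\ref{prop:green},
\begin{equation}\label{eq:R1}
 R^1f_*\bigl(\wed kM_f\otimes L^s\bigr)=0\qquad(0\leq k\leq n,\ s\geq1).
\end{equation}
Riemann--Roch gives $\deg\shf E=\chi(L)+a(h-1)\geq A^2/2-a\geq t$.

\step3{a Wronskian}
Let $\sigma$ be the column vector formed by a local basis of $\shf E$. Trivialize $L$ and $\omega_{X/T}$ locally, and let $\partial$ be the derivation $\OO_X\to\omega_{X/T}\simeq\OO_X$. The determinant
\[
 w(x,y)=\det\bigl(\sigma(x),\sigma(y),\partial\sigma(y),\dots,\partial^{a-2}\sigma(y)\bigr)
\]
is a global section on $X\times_TX$ of
\[
 \pr_1^*L+\pr_2^*\Bigl((a-1)L+\tbinom{a-1}2K_{X/T}\Bigr)-\det\shf E .
\]
On a smooth fiber $F$, and for fixed $y$, it is a nonzero section of $L|_F$ vanishing to order at least $a-1$ at $y$. So its divisor on $F\times F$ is $(a-1)\Delta+\Gamma$, where $\Gamma=\{(x,y):x+(a-1)y\sim L|_F\}$ is \'etale over the first factor.

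\step4{slopes}
We show that
\begin{equation}\label{eq:slope}
 \mu^-\bigl(f_*(M_f^{\otimes k}\otimes L^s)\bigr)\geq2h+2a\qquad(0\leq k\leq n,\ s\geq1).
\end{equation}
The fiber product of $k+1$ copies of $X$ over $T$ is an integral Gorenstein variety. Let $W$ be a resolution that is an isomorphism over the smooth locus, with projections $\psi_0,\dots,\psi_k$ to $X$ and $\pi$ to $T$. Put $\theta=k/(a-1)<1$ and
\[
 P=(s-1)\psi_0^*L+\sum_{l=0}^k\psi_l^*A,\qquad
 D'=\frac1{a-1}\sum_{l=1}^k(\psi_0,\psi_l)^*\operatorname{div}(w).
\]
By Step~3,
\[
 P-D'\equiv\psi_0^*\bigl((1-\theta)A+(s-1)L+\theta\deg(\shf E)F-\theta K_X\bigr)
 -\sum_{l=1}^k\psi_l^*\bigl(K_X+\tfrac{a-2}2K_{X/T}\bigr).
\]
The canonical classes occur here with total coefficient $\theta+ka/2\leq a^2/2$, and $\deg\shf E\geq t$. So by adding to $D'$ an effective $\QQ$-divisor contained in fibers of $\pi$, we obtain $D$ with
\[
 P-D\equiv\psi_0^*\bigl((1-\theta)(A-tF)+(s-1)L+\tau F\bigr).
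\]

Put $\shf V=\pi_*\bigl(\OO_W(K_W+P)\otimes\JJ(D)\bigr)$. By Step~1, the class $(1-\theta)(A-tF)+\varepsilon F$ is nef and big for every $\varepsilon>0$. Koll\'ar's theorem and the Leray spectral sequence for $f$ therefore give $H^1(T,\shf V\otimes\eta)=0$ for every line bundle $\eta$ with $\deg\eta>-\tau$. The same then holds for every quotient of $\shf V$, and Riemann--Roch gives $\mu^-(\shf V)\geq\tau-2$.

On a general fiber $F^{k+1}$ of $\pi$, the divisor $D$ is $\sum_l\Delta_{0l}+\frac1{a-1}\sum_l\Gamma_{0l}$. The divisor $\sum_l\Gamma_{0l}$ has simple normal crossings, and $a-1\geq2$. So $\JJ(D)=\OO(-\sum_l\Delta_{0l})$ there, and the general fiber of $\shf V$ is $H^0(F,M_f^{\otimes k}\otimes L^s)$. The trace map from $\omega_W$ to the dualizing sheaf of the fiber product gives an injection
\[
 \shf V\otimes\omega_T^k\hookrightarrow\shf E^{\otimes k}\otimes f_*L^s .
\]
Its image agrees generically with the saturated subsheaf $f_*(M_f^{\otimes k}\otimes L^s)$, and so is contained in it with finite colength. The minimal slope of this subsheaf is therefore at least $\tau-2-2k\geq\tau-2a$. Now \eqref{eq:slope} follows from \eqref{eq:tau}.

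\step5{conclusion}
By \eqref{eq:slope} with $k=0$ and Butler's theorem, $\mu^-(M_{\shf E})\geq-2$, and there is an exact sequence
\[
 0\longrightarrow f^*M_{\shf E}\longrightarrow M\longrightarrow M_f\longrightarrow0 .
\]
Thus $\wed jM\otimes L^s$ is filtered by the bundles $f^*\wed iM_{\shf E}\otimes\wed kM_f\otimes L^s$ with $i+k=j\leq n$. They have no $R^1f_*$, by \eqref{eq:R1}. By \eqref{eq:slope}, their direct images have minimal slope at least $2h+2a-2i>2h-2$. So they have no $H^1$, which proves \eqref{eq:target}.
\end{proof}

\section{Kodaira dimension at most one and completion of the proof}\label{sec:completion}

To use Proposition~\ref{prop:nonminimal}, we need unit polarizations of small degree on the minimal model $S$.

\begin{lemma}\label{lem:unit-fibration}
Let $f\colon S\to T$ be a genus-one fibration with fiber $F$, and put $a=\bar A\cdot F$. There is a unit polarization $H$ with $\bar A\cdot H\leq\gamma_f(\bar A^2/a+a)$, where $\gamma_f$ depends only on the list of singular and multiple fibers of $f$.
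\end{lemma}

\begin{proof}
For $y\in T$, let $\nu_y$ be the number of components of the fiber $F_y$, counted with multiplicity, and put $\nu=\max\nu_y$. By Zariski's lemma, there is a $\QQ$-divisor $Q$ supported on the reducible fibers such that $\bar A/a+Q$ has degree $1/\nu_y$ on each component of $F_y$. The linear equations for $Q$ involve $\bar A$ only through the numbers $\bar A\cdot C/a\in[0,1]$. So, after adding fibers, we may take $Q$ effective with sum of coefficients at most a constant $v$ that depends only on the list of fibers.

The class $\bar A/a+Q$ is nef and has degree one on $F$. Hence $H=\nu(\bar A/a+Q+F)$ is a unit polarization, and $\bar A\cdot H\leq\nu\bigl(\bar A^2/a+(v+1)a\bigr)$.
\end{proof}

If $\kappa(S)=0$, only finitely many lists of fibers occur: the Euler number is at most $24$, and there are at most four multiple fibers, each of multiplicity at most six. So $\gamma_f$ is then bounded by an absolute constant.

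\begin{lemma}\label{lem:unit-trivial}
Suppose that $\kappa(S)=0$. Then either $S$ has a genus-one fibration with $\bar A\cdot F\leq6\sqrt{\bar A^2}$, or it has a unit polarization $H$ with $\bar A\cdot H\leq\gamma_0\sqrt{\bar A^2}$, where $\gamma_0$ is an absolute constant.
\end{lemma}

\begin{proof}
Put $\alpha=\bar A/\sqrt{\bar A^2}$, and assume that no such fibration exists. Then every nef curve $F_0$ satisfies $\alpha\cdot F_0\geq1$. If $F_0^2>0$, this is the Hodge index theorem. If $F_0^2=0$, then $F_0$ is supported on fibers of a genus-one fibration, and $\alpha\cdot F\leq6\,\alpha\cdot F_0$.

Let $\Sigma$ be the set of $(-2)$-curves $C$ with $\alpha\cdot C\leq1/40$. We claim that $\Sigma$ is negative definite. If not, a minimal subset that is not negative definite has at most $\rho(S)\leq20$ elements, and its dual graph contains an extended Dynkin diagram. The corresponding combination of its members is a nef curve whose coefficients sum to at most $36$. Its degree on $\alpha$ is less than one, a contradiction.

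So $\Sigma$ is an $ADE$ configuration of rank at most $19$. Let $Q$ be the effective $\QQ$-divisor supported on $\Sigma$ with $Q\cdot C'=-1$ for all $C'\in\Sigma$. Its coefficients sum to at most an absolute constant $z$. Let $C\notin\Sigma$ be an irreducible curve, and put $x=\alpha\cdot C\geq1/40$. Since $C^2\geq-2$, the Cauchy--Schwarz inequality on $\alpha^\perp$ gives
\[
 C\cdot C'\leq x+\sqrt{3(x^2+2)}\leq3(x+1)\qquad(C'\in\Sigma).
\]
Thus $H=\lambda\alpha-Q$, with $\lambda>0$, satisfies
\[
 H\cdot C'\geq1,\qquad H\cdot C\geq\lambda x-3z(x+1),\qquad H^2\geq\lambda^2-2\lambda z-z .
\]
All three are at least one once $\lambda$ exceeds an absolute constant $\lambda_0$. Choose $\lambda\in(\lambda_0,\lambda_0+1)$ such that $\lambda\alpha$ is rational, and put $\gamma_0=\lambda_0+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that no curve satisfies \eqref{eq:obstruction}. Since $K_X\cdot A\geq0$, we are in the adjoint setup as soon as $c\geq36$. If $\kappa(X)=2$, Theorem~\ref{thm:general-type} gives the result with $c=1680$.

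Let $\kappa(X)\leq1$. By \eqref{eq:blow-ups} and the equality $\bar A^2=A^2+\sum a_i^2$, we have
\[
 \sqrt{\bar A^2}\leq\sqrt{A^2}+K_X\cdot A .
\]
For a genus-one fibration with $a=\bar A\cdot F$, each $E_i$ is a subcurve of a fiber. So $a_i\leq a$, and
\[
 \bar A^2/a\leq A^2/a+K_X\cdot A .
\]
If $\kappa(X)=1$, we use the Iitaka fibration. Then $K_S\equiv\kappa_0F$ with $\kappa_0>0$, and $a\leq K_X\cdot A/\kappa_0$. If $\kappa(X)=0$, we use Lemma~\ref{lem:unit-trivial}. Together with Lemma~\ref{lem:unit-fibration}, this gives a constant $\gamma\geq1$, depending only on $S$ and absolute if $\kappa(X)=0$, and a unit polarization $H$ on $S$ for which one of the following holds:
\begin{enumerate}
\item $\bar A\cdot H\leq\gamma\bigl(\sqrt{A^2}+K_X\cdot A\bigr)$;
\item $X$ has a genus-one fibration with $a=A\cdot F$, and $\bar A\cdot H\leq\gamma\bigl(\sqrt{A^2}+K_X\cdot A+A^2/a\bigr)$.
\end{enumerate}

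Take $c=8(12000\gamma)^3$. By \eqref{eq:main-hypothesis},
\[
 \gamma\bigl(\sqrt{A^2}+K_X\cdot A\bigr)\leq\gamma\bigl(c^{-1/2}+c^{-1}\bigr)\frac{A^2}n\leq\frac{A^2}{12000n}.
\]
So Proposition~\ref{prop:nonminimal} applies in case (i), and also in case (ii) if $a\geq12000\gamma n$. In the remaining case,
\[
 4a^3(K_X\cdot A+2)\leq c\,n^3(K_X\cdot A+1)\leq A^2,
\]
and Theorem~\ref{thm:elliptic} applies.
\end{proof}

\end{document}
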